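\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf A short proof of Ostrovskii's theorem on sufficient
enlargements of minimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} A sufficient enlargement for a finite
dimensional normed space $X$ is a symmetric convex body $A\subset X$
such that every Banach space containing $X$ isometrically has a
projection onto $X$ which takes its unit ball into $A$. We give short
proofs of two theorems of Ostrovskii: {\bf (1)} Up to linear
equivalence, the sufficient enlargements of minimal volume are exactly
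the zonotopes generated by multiples of the columns of totally
unimodular matrices. {\bf (2)} Either all such enlargements for $X$ are
parallelepipeds, or the unit ball of $X$ has an affinely regular hexagon
as a central section. Both theorems are read off from the equality case
of one integral inequality. The stability estimates of the original
proof are not needed.

\section{Introduction}

The purpose of this paper is to simplify the proofs of the main results
of Ostrovskii's paper \cite{Ost08}. Background on sufficient
enlargements can be found in \cite{Ost98,Ost04,Ost08}.

\subsection{Notation and definitions}

Scalars are real, and $B_X$ is the closed unit ball of a normed space
$X$. On $\R^d$ we use the standard inner product $\ip{\cdot}{\cdot}$ and
its norm $|\cdot|$. A compact convex set $A\subset\R^d$ is determined by
its support function $h_A(u)=\max_{x\in A}\ip ux$. It is a {\it convex
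body} if its interior is non-empty. Two convex bodies are {\it linearly
equivalent} if a linear isomorphism maps one onto the other.

\begin{definition}[\cite{Ost96,Ost08}]
Let $X$ be a finite dimensional normed space. A convex body $A=-A$ in
$X$ is a {\it sufficient enlargement} (SE) for $X$ if, whenever $X$ is
isometrically embedded in a Banach space $Y$, some linear projection $P$
of $Y$ onto $X$ satisfies $P(B_Y)\subset A$. An SE for $X$ of the least
possible volume is a {\it minimal-volume sufficient enlargement} (MVSE).
\end{definition}

A matrix is {\it totally unimodular} if its minors of all orders belong
to $\{0,\pm1\}$. The class $\mt_d$ consists of the convex bodies which
are linearly equivalent to a zonotope
\begin{equation}\label{E:Td}
\sum_{j=1}^m a_j[-\tau_j,\tau_j],
\end{equation}
where $a_j>0$ and $\tau_1,\dots,\tau_m$ are the columns of a totally
unimodular $d\times m$ matrix of rank $d$.

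We shall use the Hahn--Banach, Riesz representation, and Radon--Nikodym
theorems, the continuity of volume on compact convex sets, and the
classical formula for the volume of a zonotope (see \cite{She74} or
\cite[Section 5.3]{Sch93}):
\begin{equation}\label{E:zonotope}
\vol\sum_{j=1}^m[-z_j,z_j]
=2^d\sum_{j_1<\dots<j_d}|\det(z_{j_1},\dots,z_{j_d})|,
\qquad z_j\in\R^d.
\end{equation}
No earlier result on sufficient enlargements or on totally unimodular
matrices is assumed.

\subsection{Statements of the main results}

The following theorem is due to Ostrovskii. He proved it for spaces
whose unit ball is a polytope in \cite{Ost03}, for $d=2$ in
\cite{Ost04}, and in general in \cite[Theorems 2 and 3]{Ost08}.

\begin{theorem}\label{T:MVSE}
If $A$ is an MVSE for a $d$-dimensional normed space, then $A\in\mt_d$.
Conversely, every member of $\mt_d$ is linearly equivalent to an MVSE
for some $d$-dimensional normed space.
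\end{theorem}

The same argument yields his second result, \cite[Theorem 4]{Ost08}.

\begin{theorem}\label{T:NP}
If some MVSE for $X$ is not a parallelepiped, then the unit ball of some
two-dimensional subspace of $X$ is linearly equivalent to a regular
hexagon.
\end{theorem}

\noindent{\bf Remarks. 1.} The only earlier proof of Theorem
\ref{T:MVSE} known to us is that of \cite{Ost08}; the sequel
\cite{Ost11} relies on it. That proof approximates $X$ by polyhedral
spaces, for which $A$ is only nearly minimal. It therefore needs a
stability theorem which is uniform in the number of facets, and this
occupies most of the paper. Lattice tilings and Mahler's selection
theorem are then used to pass to the limit. We keep $X$ fixed and
describe a projection by a measure on {\it pairs} (functional, vector).
Minimality gives an exact algebraic condition on the whole support of
this measure. One elementary lemma on matrices then shows both that $A$
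is a zonotope and that it is in $\mt_d$. This reduction is the
contribution of the present paper.

\smallskip
\noindent{\bf 2.} The ingredients have the following sources. For finite
sums, the comparison of determinants in Section \ref{S:main} and its
equality condition are Ostrovskii's; see \cite{Ost03} and
\cite[Section 3.1]{Ost08}. He also used measures and zonoids in this
context in \cite[proofs of Theorems 3 and 7]{Ost98}. The value of the
minimal volume is known from \cite{GMP96} and \cite[Theorem 6]{Ost98}.
Lemma \ref{L:matrix} is a matrix form of classical facts about regular
matroids, due to Tutte \cite{Tut58} and to Brylawski and Lucas
\cite{BL76}; for zonotopes compare \cite{McM75,Val04}. We prove it by
the method of pivots and chordless cycles, as in \cite{Cam65,Ger89}. An
approximate version of this method appears in \cite[Section 3.4]{Ost08}.
The computation in Section \ref{S:NP} is the one made for polyhedral
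spaces in \cite[Section 4]{Ost08}, and here it applies to all spaces at
once.

\section{Proof of Theorem \ref{T:MVSE}}\label{S:MVSE}

We state three lemmas and derive the theorem from them. The first
concerns real matrices with finitely many rows and an arbitrary,
possibly infinite, set of columns. Call such a matrix $M$ {\it
admissible} if there is a real matrix $F$, with the same index sets,
such that whenever a minor of $M$ is non-zero, the corresponding minor
of $F$ is $\pm1$. We call $F$ a {\it witness} for $M$.

\begin{lemma}\label{L:matrix}
If $M$ is admissible, then $M_{ij}=r_ic_jT_{ij}$ for some numbers
$r_i,c_j>0$ and some totally unimodular matrix $T$.
\end{lemma}

From now on $X$ is $\R^d$ with some norm, $X^*$ is identified with
$\R^d$ through the inner product, and $K=B_{X^*}$. Rescaling the
coordinates, we assume that
\begin{equation}\label{E:norm}
\max\{|\det(f_1,\dots,f_d)|:\ f_1,\dots,f_d\in K\}=1.
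\end{equation}

\begin{lemma}[Main lemma]\label{L:main}
The least volume of an SE for $X$ is $2^d$. For each MVSE $A$ there is a
finite positive Borel measure $\mu$ on $K\times[-1,1]^d$, with support
$S$, such that:
\begin{itemize}
\item[\rm(a)] $h_A(u)=\int_S|\ip uz|\,d\mu(f,z)$ for all $u\in\R^d$;
\item[\rm(b)] if $(f_1,z_1),\dots,(f_d,z_d)\in S$ and
$\det(z_1,\dots,z_d)\ne0$, then $\det(f_1,\dots,f_d)=\pm1$.
\end{itemize}
\end{lemma}

The third lemma is the standard way of producing sufficient
enlargements.

\begin{lemma}\label{L:HB}
If $f_j\in K$ and $z_j\in\R^d$ satisfy $\sum_{j=1}^m\ip{f_j}xz_j=x$ for
all $x\in X$, then $\sum_{j=1}^m[-z_j,z_j]$ is an SE for $X$.
\end{lemma}

\begin{proof}
Given $Y\supset X$, extend each $f_j$ to $\tilde f_j\in B_{Y^*}$ and put
$Py=\sum_j\tilde f_j(y)z_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:MVSE}]
Let $A$ be an MVSE for $X$, and take $\mu$ and $S$ from Lemma
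\ref{L:main}. Since $h_A(u)>0$ for $u\ne0$, condition (a) shows that
there are points $(f_1,z_1),\dots,(f_d,z_d)\in S$ for which the matrix
$V=[z_1,\dots,z_d]$ is invertible. By (b), the matrix
$W=[f_1,\dots,f_d]$ has determinant $\pm1$.

Let $M$ and $F$ be the matrices whose columns, indexed by the points
$(f,z)\in S$, are $V^{-1}z$ and $W^{-1}f$ respectively. In both of them
the column indexed by $(f_i,z_i)$ is the $i$th unit vector. Hence in
both of them the minor with row set $I$ and column set $J$ equals, up to
sign, the $d\times d$ determinant formed by the columns in $J$ and the
columns indexed by $(f_i,z_i)$, $i\notin I$. So (b) shows that $F$ is a
witness for $M$.

Apply Lemma \ref{L:matrix} and put $L=V\diag(r_1,\dots,r_d)$. The
columns of $T$ lie in $\{0,\pm1\}^d$, so there are only finitely many
distinct non-zero ones, say $\tau_1,\dots,\tau_m$. For each $(f,z)\in S$
with $z\ne0$, the vector $z$ is a positive multiple of exactly one
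$L\tau_j$. This divides such points into Borel sets $S_1,\dots,S_m$, and
(a) becomes
\[
h_A(u)=\sum_{j=1}^m a_j|\ip u{L\tau_j}|,\qquad
a_j=\frac1{|L\tau_j|}\int_{S_j}|z|\,d\mu\ge0.
\]
Thus $A=L\bigl(\sum_ja_j[-\tau_j,\tau_j]\bigr)$. Discard the terms with
$a_j=0$. The remaining $\tau_j$ span $\R^d$ because $A$ is a convex
body, so $A\in\mt_d$.

For the converse, let $Z$ be the zonotope \eqref{E:Td} and give $\R^d$
the norm $\max_j|\ip{\tau_j}x|$. Then $K$ is the convex hull of the
vectors $\pm\tau_j$, and \eqref{E:norm} holds by multilinearity of the
determinant. The matrix $G=\sum_ja_j\tau_j\tau_j^{\top}$ is positive
definite. Lemma \ref{L:HB}, with $f_j=\tau_j$ and $z_j=a_jG^{-1}\tau_j$,
shows that $G^{-1}Z$ is an SE. Since $t^2=|t|$ for $t\in\{0,\pm1\}$, the
Cauchy--Binet formula and \eqref{E:zonotope} give
\[
\det G=\sum_{j_1<\dots<j_d}a_{j_1}\cdots a_{j_d}
\det(\tau_{j_1},\dots,\tau_{j_d})^2=2^{-d}\vol Z.
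\]
Hence $\vol(G^{-1}Z)=2^d$, and $G^{-1}Z$ is an MVSE by Lemma
\ref{L:main}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:matrix}]
Multiplying rows and columns by non-zero numbers preserves
admissibility, with the same witness. Admissibility is also preserved by
{\it pivoting} at an entry $M_{pq}\ne0$, by which we mean passing to the
matrix
\begin{equation}\label{E:pivot}
M'_{ij}=M_{ij}-\frac{M_{iq}M_{pj}}{M_{pq}}\qquad(i\ne p,\ j\ne q).
\end{equation}
Indeed, by Gaussian elimination, the minor of $M$ with rows $I\cup\{p\}$
and columns $J\cup\{q\}$ is $\pm M_{pq}$ times the minor of $M'$ with
rows $I$ and columns $J$. A witness $F$ has $F_{pq}=\pm1$ and satisfies
the same identity, so $F'$ is a witness for $M'$. We also note:
\begin{itemize}
\item[$(*)$] {\it In an admissible matrix, every $2\times2$ submatrix
without zero entries is singular.}
\end{itemize}
Otherwise the corresponding submatrix of a witness would have entries
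$\pm1$ and determinant $\pm1$, whereas such a determinant is even.

\smallskip
{\it Step 1: scaling the entries to $0,\pm1$.} Consider the bipartite
graph which joins row $i$ to column $j$ when $M_{ij}\ne0$. Give a step
from $i$ to $j$ the weight $|M_{ij}|$, a step from $j$ to $i$ the weight
$|M_{ij}|^{-1}$, and a walk the product of the weights of its steps.

We claim that every cycle has weight $1$, and use induction on its
length, for all admissible matrices simultaneously. For length $4$ the
claim follows from $(*)$. If a longer cycle has a chord, then its weight
is the product of the weights of two shorter cycles, which traverse the
chord in opposite directions. If it has no chord, take consecutive
vertices $i,q,p,j$ on it, where $i$ and $p$ are rows, and pivot at
$M_{pq}$. As there are no chords, $M_{ij}=0$, and \eqref{E:pivot}
changes no other entry in the remaining rows and columns of the cycle.
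The number $|M'_{ij}|=|M_{iq}|\,|M_{pq}|^{-1}|M_{pj}|$ is the weight of
the path $i,q,p,j$. Replacing this path by the edge $ij$, we get a
shorter cycle of the same weight in the graph of $M'$. The claim
follows.

Consequently every closed walk has weight $1$. Choose a root in each
component of the graph, and let $w(v)$ be the common weight of all walks
from the root to the vertex $v$. Then $w(j)=w(i)|M_{ij}|$ whenever
$M_{ij}\ne0$. So $T_{ij}=w(i)M_{ij}/w(j)$ defines an admissible matrix
with entries in $\{0,\pm1\}$, and we take $r_i=1/w(i)$, $c_j=w(j)$.

\smallskip
{\it Step 2: total unimodularity.} The class of admissible matrices with
entries in $\{0,\pm1\}$ is closed under pivoting. In fact, both terms on
the right of \eqref{E:pivot} lie in $\{0,\pm1\}$, and if neither is
zero, they cancel by $(*)$. Given a non-zero minor of order $k\ge2$ of a
matrix in this class, pivot at one of its non-zero entries. The new
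matrix has a minor of order $k-1$ with the same absolute value. By
induction on $k$ this value is $1$. Thus $T$ is totally unimodular.
\end{proof}

\section{Proof of the Main Lemma}\label{S:main}

Choose $f_1,\dots,f_d\in K$ attaining the maximum in \eqref{E:norm}, and
let $x_1,\dots,x_d$ be the dual basis. By Lemma \ref{L:HB}, the
parallelepiped $\sum_i[-x_i,x_i]$ is an SE, and its volume is $2^d$. It
remains to show that every SE $A$ has volume at least $2^d$, and to
obtain (a) and (b) in the case of equality.

\subsection{A projection as a measure}

Embed $X$ isometrically in $C(K)$ by $x\mapsto\ip{\cdot}x$, and let
$P:C(K)\to X$ be a projection with $P(B_{C(K)})\subset A$. The
coordinates of $P$ are bounded functionals, so they are given by signed
Borel measures $\nu_1,\dots,\nu_d$ on $K$. Put $\nu=\sum_i|\nu_i|$. The
densities $d\nu_i/d\nu$ form a Borel map $\zeta:K\to[-1,1]^d$, and
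\[
Pg=\int_Kg(f)\,\zeta(f)\,d\nu(f),\qquad g\in C(K).
\]
Let $\mu$ be the image of $\nu$ under the map $f\mapsto(f,\zeta(f))$,
and let $S$ be the support of $\mu$. Since $P$ is the identity on $X$,
\begin{equation}\label{E:identity}
\int_S\ip fx\,z\,d\mu(f,z)=x,\qquad x\in\R^d.
\end{equation}
Let $Z\subset A$ be the closure of $P(B_{C(K)})$. Then $h_Z(u)$ is the
norm of the functional $g\mapsto\ip u{Pg}$, that is, the total variation
of the measure $\ip u\zeta\,d\nu$. So
\begin{equation}\label{E:support}
h_Z(u)=\int_S|\ip uz|\,d\mu(f,z).
\end{equation}

\subsection{The volume inequality and its equality case}

For a point $((f_1,z_1),\dots,(f_d,z_d))$ of $S^d$ write
\[
D_f=\det(f_1,\dots,f_d),\qquad D_z=\det(z_1,\dots,z_d),
\]
and let $\mu^d$ be the product measure on $S^d$. We have
\begin{equation}\label{E:two}
\vol Z=\frac{2^d}{d!}\int_{S^d}|D_z|\,d\mu^d,
\qquad
1=\frac1{d!}\int_{S^d}D_fD_z\,d\mu^d.
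\end{equation}

The first identity is the usual formula for the volume of a zonoid
\cite[Section 5.3]{Sch93}. If the map $(f,z)\mapsto z$ in
\eqref{E:support} is replaced by a simple function, it is exactly
\eqref{E:zonotope}. The general case follows by taking simple functions
which converge uniformly to this map, since volume is continuous.

The second is Andr\'eief's integral form of the Cauchy--Binet formula.
To check it, apply \eqref{E:identity} to the unit vectors
$e_1,\dots,e_d$ and use multilinearity:
\[
1=\det(e_1,\dots,e_d)
=\int_{S^d}\ip{f_1}{e_1}\cdots\ip{f_d}{e_d}\,D_z\,d\mu^d.
\]
Now average over the $d!$ permutations of the variables $(f_i,z_i)$.
Each permutation multiplies $D_z$ by its sign, so the averaged integrand
is $D_fD_z/d!$.

From \eqref{E:two} we obtain
\begin{equation}\label{E:key}
\vol A-2^d\ \ge\ \vol Z-2^d
=\frac{2^d}{d!}\int_{S^d}\bigl(|D_z|-D_fD_z\bigr)\,d\mu^d\ \ge\ 0,
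\end{equation}
because $|D_f|\le1$ by \eqref{E:norm}. Hence the least volume of an SE
is $2^d$.

Suppose that $\vol A=2^d$. Then $Z$ is a closed subset of the convex
body $A$ with the same volume. So $Z=A$, and \eqref{E:support} is (a).
Moreover, the integrand in \eqref{E:key} is continuous and non-negative,
and its integral is zero. Every non-empty relatively open subset of
$S^d$ has positive measure, since $S$ is the support of $\mu$. Therefore
$|D_z|=D_fD_z$ at {\it every} point of $S^d$, which gives (b).\qed

\section{Proof of Theorem \ref{T:NP}}\label{S:NP}

Let $A$ be an MVSE for $X$ which is not a parallelepiped, and take $S$
from Lemma \ref{L:main}. As in Section \ref{S:MVSE}, choose
$(f_1,z_1),\dots,(f_d,z_d)\in S$ such that $z_1,\dots,z_d$ is a basis;
then $\det(f_1,\dots,f_d)=\pm1$. If for all $(f,z)\in S$ the vector $z$
were a multiple of some $z_i$, then (a) would make $A$ a parallelepiped.
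So we can fix $(f,z)\in S$ such that $z$ has at least two non-zero
coordinates in this basis. After renumbering, the first two are
non-zero.

Let $x_1,\dots,x_d$ be the basis dual to $f_1,\dots,f_d$. The
coordinates of $g\in X^*$ in the basis $f_1,\dots,f_d$ are the numbers
$\ip g{x_i}$, so
\[
|\ip g{x_1}|=|\det(g,f_2,f_3,\dots,f_d)|,\qquad
|\ip g{x_2}|=|\det(f_1,g,f_3,\dots,f_d)|.
\]
Taking $g=f$ and using (b), we see that $\alpha=\ip f{x_1}$ and
$\beta=\ip f{x_2}$ belong to $\{\pm1\}$. Put $y_1=\alpha x_1$ and
$y_2=\beta x_2$. Then
\[
|\ip g{y_1-y_2}|=|\beta\ip g{x_1}-\alpha\ip g{x_2}|
=|\det(g,f,f_3,\dots,f_d)|.
\]
For $g\in K$ all three determinants are at most $1$ in absolute value,
by \eqref{E:norm}. Hence $\pm y_1$, $\pm y_2$, and $\pm(y_1-y_2)$ lie in
$B_X$. These points are the vertices of the hexagon
\[
H=\{sy_1+ty_2:\ \max(|s|,|t|,|s+t|)\le1\},
\]
so $H\subset B_X$. On the other hand, applying the functionals
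$f_1,f_2,f\in K$ gives $\|sy_1+ty_2\|\ge\max(|s|,|t|,|s+t|)$. Thus the
unit ball of the subspace spanned by $y_1$ and $y_2$ is $H$, which is
linearly equivalent to a regular hexagon.\qed

\end{document}
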